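# On the Power Law Decay of the Hopf Characteristic Function of the Lorenz Attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Hopf characteristic function $Z(\vec J)$ of the Lorenz attractor at large argument. Guralnik, Pehlevan and Guralnik related the mean square decay of $Z$ to fractal dimension. For the Lorenz attractor their results were numerical, and they saw no power law. We prove that $|Z(\vec J)|\le C|\vec J|^{-1/2}$ uniformly in direction, at the classical parameters and at all nearby ones. The attractor therefore has Fourier dimension at least one. Along almost every ray we obtain the faster decay $|\vec J|^{-1}$, and we bound the Hausdorff dimension of the set of slower rays.

**The Fourier transform of a fractal measure need not decay at all. For the middle third Cantor set it returns to the same nonzero value at arbitrarily high frequencies, and the dimension shows up only after averaging. Since a cross section of the Lorenz attractor resembles a Cantor set, one might expect its characteristic function to behave in the same way.**

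**In this article we show that it does not. The attractor is a stack of smooth sheets, and their bending produces cancellation on each sheet separately. No formula for the sheets is known. However, they are tangent to the flow, and this ties their curvature to the equations of motion. The nonlinear terms of the Lorenz equations allow a sheet to be flat only at isolated, nondegenerate points, which is enough to give explicit decay exponents.**

## 1 Introduction

The Hopf characteristic function [1] of a flow with invariant measure $\mu$ is
$$Z(\vec J)=\int d\mu(\vec x)\,e^{i\vec J\cdot\vec x}.\tag{1.1}$$
Guralnik, Pehlevan and Guralnik [2] measured its decay in $\mathbb R^n$ by the supremum $s_{\max}$ of those $s$ for which $\int_{|J|>1}d^nJ\,|J|^{s-n}|Z|^2$ converges. For generalized Cantor sets they identified $s_{\max}$ with the Hausdorff dimension, subject to a convergence conjecture. That identification also follows from the classical theory of Riesz energies [3], and a related mean square law appears in [4].

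Their other example was the Lorenz system [5],
$$\dot{\vec x}=v(\vec x)=\big(\sigma(y-x),\ x(\rho-z)-y,\ xy-\beta z\big),\tag{1.2}$$
at $\sigma=10$, $\rho=28$, $\beta=8/3$. Their numerics suggested that, for a unit vector $\hat n$,
$$I(\hat n)=\int_1^\infty dj\,j^{2-\alpha}|Z(j\hat n)|^2\tag{1.3}$$
converges when $\alpha$ exceeds a value near $1$. They reported no power law for $Z$ itself, and asked whether the equations of motion could be made to yield its asymptotics.

Pointwise decay is a much stronger property than mean square decay, as the Cantor set shows. Power laws have since been proved for many nonlinear fractal measures, for instance in [6, 7, 8]. The work closest to ours concerns hyperbolic maps. Leclerc obtained decay in the unstable direction for bunched Axiom A attractors [9], and decay for nonlinear area preserving Axiom A maps of surfaces [10]. Leclerc and Ren [11] obtained decay in all directions for the SRB measures of analytic solenoidal skew products. These three results require uniform hyperbolicity and give an unspecified positive exponent. They do not cover the Lorenz attractor, which contains an equilibrium, and we know of no earlier pointwise decay estimate for it.

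We will prove the following.

**Theorem.** *Let $\mu$ be the physical measure of the Lorenz attractor at $(\sigma,\rho,\beta)=(10,28,8/3)$, or at any sufficiently close parameter values.*

*(i) There is a constant $C$ such that, for every $\vec J\ne0$,*
$$|Z(\vec J)|\le C|\vec J|^{-1/2}.\tag{1.4}$$

*(ii) Let $\frac12<a\le1$. Then $Z(j\hat n)=O(j^{-a})$ as $j\to\infty$ for all unit vectors $\hat n$ outside a set of zero $2a$-dimensional Hausdorff measure. In particular, for almost every $\hat n$,*
$$|Z(j\hat n)|\le C(\hat n)\,j^{-1}.\tag{1.5}$$

The Fourier dimension of $\mu$ is the supremum of those $s\le3$ for which $|Z|\le C|\vec J|^{-s/2}$, so by (i) it is at least $1$. By (ii), the integral (1.3) converges for every $\alpha>1$ in almost every direction, as the numerics of [2] suggested.

Several of our tools are classical. We approximate $\mu$ by pushing forward a smooth measure on an unstable curve, following Pesin and Sinai [12], and control its density by an inequality in the spirit of Lasota and Yorke [13]. Fourier decay from curvature goes back to van der Corput and Littman [14], curvature weights to Sogge and Stein [15], and estimates along almost every ray to Randol [16]. The new steps are the treatment of flat points in Section 3 and the gradient bound in Appendix B, which holds in spite of the equilibrium.

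## 2 Hopf characteristic function of a curved surface

We begin with a measure carried by a single surface. Let $X:M\to\mathbb R^3$ be a smooth immersion of a closed rectangle, with unit normal $\nu$, second fundamental form $B$ and area element $dA$. The symbols $\nabla$, $\operatorname{div}$ and $\Delta$ refer to the induced metric, and $|B|$ is the Hilbert–Schmidt norm. Assume that
$$|B|+|\nabla B|\le C_0.\tag{2.1}$$
For a real Lipschitz function $u$ vanishing on $\partial M$, define
$$Z_u(\vec J)=\int u^2e^{i\vec J\cdot X}dA,\qquad N(u)=\int\big(u^2+|\nabla u|^2\big)\,dA.\tag{2.2}$$
The constants in this section depend only on $C_0$. In particular they do not depend on the area of the surface, which will later tend to infinity.

Write $\vec J=j\hat n$ with $j\ge1$, and let $f=\hat n\cdot X$. Then
$$\theta\equiv|\nabla f|=|\nu\times\hat n|,\qquad\nabla^2f=(\hat n\cdot\nu)B.\tag{2.3}$$

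### A bound uniform in direction

Set
$$\kappa=\big(|B|^2+j^{-2/3}\big)^{1/2},\qquad H=\kappa+j\theta^2,\qquad E=\int\big(|\nabla u|^2+u^2\kappa^{-3/2}\big)\,dA.$$
By (2.1), both $\kappa$ and $|\nabla\kappa|$ are bounded. Hence $\int u^2dA\le CE$. Since $|\nabla u^2|\kappa^{-1/2}\le|\nabla u|^2+u^2\kappa^{-1}$, we also have $\int|\nabla u^2|\kappa^{-1/2}dA\le CE$.

We use the identity
$$e^{ijf}=\frac{\kappa}{H}e^{ijf}+\frac{\nabla f\cdot\nabla e^{ijf}}{iH}$$
and integrate the second term by parts. From $\theta/H\le(j\kappa)^{-1/2}$ and $|\nabla^2f|\le\kappa$,
$$\Big|\operatorname{div}\frac{\nabla f}{H}\Big|\le\frac{2\kappa}{H}+\frac{\theta\,(|\nabla\kappa|+2j\theta\kappa)}{H^2}\le\frac{4\kappa}{H}+Cj^{-1/2}\kappa^{-3/2}.$$
Therefore
$$|Z_u(j\hat n)|\le5\int u^2\frac{\kappa}{H}\,dA+Cj^{-1/2}E.\tag{2.4}$$

To estimate the remaining integral, let $g_1,g_2,g_3$ be the Cartesian components of $\nu\times\hat n$. They satisfy $g_k^2\le\theta^2$, $|\nabla g_k|\le\kappa$ and $|\Delta g_k|\le C$. For a tangent vector $e$, the derivative $\partial_e\nu$ is tangent, so $|\hat n\cdot\partial_e\nu|\le\theta|\partial_e\nu|$. Summing over an orthonormal frame gives $\sum_k|\nabla g_k|^2\ge(1-\theta^2)|B|^2$. Now substitute $\kappa^2=(1-\theta^2)|B|^2+\theta^2|B|^2+j^{-2/3}$ in $\kappa/H=\kappa^2/(\kappa H)$, to get
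$$\frac{\kappa}{H}\le\sum_k\frac{|\nabla g_k|^2}{\kappa(\kappa+jg_k^2)}+\frac{\kappa}{j}+\frac{j^{-2/3}}{\kappa^2}.\tag{2.5}$$
The last term is at most $j^{-1/2}\kappa^{-3/2}$, because $\kappa\ge j^{-1/3}$. The last two terms thus contribute at most $Cj^{-1/2}E$ to (2.4).

For the first term, let $g$ be one of the $g_k$ and put
$$G(g,\kappa)=j^{-1/2}\kappa^{-3/2}\arctan\big(g\sqrt{j/\kappa}\big).$$
Then
$$\partial_gG=\frac{1}{\kappa(\kappa+jg^2)},\qquad|G|+\kappa|\partial_\kappa G|\le Cj^{-1/2}\kappa^{-3/2}.$$
Since $\partial_gG\,\nabla g=\nabla G-\partial_\kappa G\,\nabla\kappa$, another integration by parts gives
$$\int\frac{u^2|\nabla g|^2}{\kappa(\kappa+jg^2)}\,dA=-\int\Big[G\big(\nabla u^2\cdot\nabla g+u^2\Delta g\big)+u^2\,\partial_\kappa G\,\nabla\kappa\cdot\nabla g\Big]dA\le Cj^{-1/2}E.$$
We conclude that
$$|Z_u(j\hat n)|\le Cj^{-1/2}\int\big(|\nabla u|^2+u^2\kappa^{-3/2}\big)\,dA.\tag{2.6}$$

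### A bound along a given ray

Let $\Omega$ be a fixed smooth function of $j\theta^2$ with values in $[0,1]$, equal to $0$ for $j\theta^2\le1$ and to $1$ for $j\theta^2\ge2$. Let $V=\nabla f/\theta^2$, so that $V\cdot\nabla e^{ijf}=ije^{ijf}$. By (2.1) and (2.3), for $k=0,1,2$,
$$|\nabla^k\Omega|\le C\theta^{-k},\qquad|\nabla^kV|\le C\theta^{-k-1}.$$
Integrate by parts once, and then once more in the term which does not contain $\nabla u$. This gives
$$\int u^2\Omega\,e^{ijf}dA=\frac ij\int e^{ijf}\,\Omega V\cdot\nabla u^2\,dA-\frac1{j^2}\int e^{ijf}\operatorname{div}\big(u^2\operatorname{div}(\Omega V)\,V\big)\,dA.$$
The modulus of the right side is at most
$$C\int_{j\theta^2\ge1}\Big(\frac{|\nabla u^2|}{j\theta}+\frac{u^2}{j^2\theta^4}\Big)dA.$$
The part of $Z_u$ with weight $1-\Omega$ is at most $\int_{j\theta^2\le2}u^2dA$. Hence
$$|Z_u(j\hat n)|\le C\int K_j(\theta)\big(u^2+|\nabla u^2|\big)\,dA,\tag{2.7}$$
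where
$$K_j(\theta)=(1+j\theta^2)^{-2}+j^{-1/2}(1+j\theta^2)^{-1/2}.$$

## 3 Hopf characteristic function of an invariant surface of the Lorenz flow

The bound (2.6) is useful only if the surface is rarely flat. Suppose now that the surface satisfies (2.1), lies in a fixed ball, and is everywhere tangent to the Lorenz field (1.2). We will show that
$$\int u^2\kappa^{-3/2}dA\le CN(u),\tag{3.1}$$
where $C$ depends only on $C_0$, the ball and the parameters.

Let $D$ denote differentiation in $\mathbb R^3$, and define
$$\eta=\nu\cdot Dv\,\nu,\qquad w=Dv^T\nu-\eta\nu,\qquad Q(e,e')=\nu\cdot D^2v(e,e'),\tag{3.2}$$
where $e,e'$ are tangent vectors. The vector $w$ is tangent. Differentiating $\nu\cdot v=0$ along $e$ gives $w\cdot e=B(v,e)$, so
$$|w|\le C|B|.\tag{3.3}$$
Differentiating the definition of $w$ gives
$$(\nabla_ew)\cdot e'=Q(e,e')+\partial_e\nu\cdot(Dv-\eta)e',\qquad\text{that is,}\qquad\nabla w=Q+O(|B|).\tag{3.4}$$
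Thus $w$ vanishes at a flat point, and its derivative there is $Q$, which can be read off from the equations of motion.

The quadratic part of $v$ is $(0,-xz,xy)$. It follows that
$$Q=p_1\otimes p_2+p_2\otimes p_1,\qquad p_1=\hat x-\nu_1\nu,\qquad p_2=(0,\nu_3,-\nu_2).$$
The vectors $p_1$ and $p_2$ are tangent and orthogonal, and each has squared length $q=1-\nu_1^2$. Regarding $Q$ as an operator on the tangent plane, we find
$$Q^2=q^2\,\mathrm{Id}.\tag{3.5}$$
So $Q$ degenerates only when $\nu=\pm\hat x$. In that case $w=\pm(0,\sigma,0)\ne0$. Since $w$ and $q$ are continuous functions of $(\vec x,\nu)$, compactness gives a $c>0$ such that $q\ge c$ whenever $|w|\le c$. By (3.3), $q\ge c$ wherever $|B|$ is small.

This nondegeneracy yields a Hardy inequality. Put
$$Y=Qw,\qquad R=\big(|w|^2+j^{-2/3}\big)^{1/2}.$$
Then $|Y|\le R\le C\kappa$. Using (3.3)–(3.5) and $|\nabla Q|\le C$,
$$\operatorname{div}Y=2q^2+O(|B|),\qquad Y\cdot\nabla\tfrac12|w|^2=\big(q^2+O(|B|)\big)|w|^2.$$
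Consequently
$$\operatorname{div}\big(R^{-3/2}Y\big)\ge R^{-3/2}\big(\tfrac12q^2-C|B|\big).\tag{3.6}$$
There is therefore an $\epsilon>0$, independent of $j$, such that the right side is at least $cR^{-3/2}$ where $|B|\le\epsilon$.

Let $\tilde u=u\,\zeta(|B|)$, where $\zeta$ is a Lipschitz cutoff equal to $1$ on $[0,\epsilon/2]$ and to $0$ on $[\epsilon,\infty)$. By (2.1), $N(\tilde u)\le CN(u)$. Multiply (3.6) by $\tilde u^2$ and integrate by parts. Since $R$ is bounded,
$$c\int\tilde u^2R^{-3/2}dA\le2\int|\tilde u||\nabla\tilde u|R^{-1/2}dA\le C\Big(\int\tilde u^2R^{-3/2}dA\Big)^{1/2}N(u)^{1/2}.$$
Thus $\int\tilde u^2\kappa^{-3/2}dA\le CN(u)$. Where $|B|\ge\epsilon/2$ the weight $\kappa^{-3/2}$ is bounded, and (3.1) follows. Combining it with (2.6), we obtain
$$|Z_u(\vec J)|\le C\,N(u)\,|\vec J|^{-1/2}\qquad(|\vec J|\ge1).\tag{3.7}$$

The exponent in (3.7) cannot be improved for general invariant surfaces. Consider a short segment of the line $x=y=1$ on which $z\ne\rho-1$. There $\dot x=0$ and $\ddot x=\sigma(\rho-1-z)\ne0$. The orbits through the segment sweep out a surface which touches the plane $x=1$ along the whole segment. If $u$ is a small smooth bump centered on the segment, stationary phase in the time variable gives $|Z_u(j\hat x)|\sim cj^{-1/2}$ with $c>0$.

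## 4 Hopf characteristic function of the Lorenz attractor

Let $\phi_t$ be the flow of (1.2). We use three known properties, valid at the classical parameters and at all nearby ones.

**(L1)** The attractor $\Lambda$ is a compact invariant set with a compact forward invariant neighborhood $U$ such that $\bigcap_{t\ge0}\phi_t(U)=\Lambda$. It contains nonstationary orbits, and its only equilibrium is the origin.

**(L2)** Over $\Lambda$ there is a continuous invariant splitting $\mathbb R^3=E^s\oplus E^{cu}$, with $\dim E^{cu}=2$ and $v\in E^{cu}$, such that for $t\ge0$
$$\|D\phi_t|_{E^s}\|\,\|(D\phi_t|_{E^{cu}})^{-1}\|\le Ce^{-ct},\qquad|\det D\phi_t|_{E^{cu}}|\ge C^{-1}e^{ct}.$$

**(L3)** There is a probability measure $\mu$ on $\Lambda$, the physical measure, such that for Lebesgue almost every initial condition in $U$ the time average of every continuous function converges to its $\mu$ average.

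Properties (L1) and (L2) follow from Tucker's computer assisted theorem [17] together with [18]; see [19, Section 2] and [20, Lemma 6.1]. For (L3) see [17, 21, 22].

The eigenvalues at the origin are $\lambda_u$, $-\beta$ and $-(\sigma+1)-\lambda_u$, where $\lambda_u$ is the positive root of $(\lambda+\sigma)(\lambda+1)=\sigma\rho$. Besides (L1)–(L3), the proof needs only a number $b$ with
$$b>\beta,\qquad4b<\lambda_u,\qquad3b<\sigma+\beta+1.\tag{4.1}$$
At the classical parameters $\lambda_u=(\sqrt{1201}-11)/2>11.8$, so $b=2.9$ works there and nearby.

We approximate $\mu$ by measures on one long invariant surface. Take a nonstationary point $\vec x_*\in\Lambda$, and a short vector $\vec e_0\in E^{cu}(\vec x_*)$ not parallel to $v(\vec x_*)$. By (L3) and Fubini's theorem, we can choose $\vec x_0$ arbitrarily close to $\vec x_*$ so that almost every point of the segment $\vec x_0+r\vec e_0$, $|r|\le1$, has time averages given by $\mu$. Define the immersion
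$$X(r,t)=\phi_t(\vec x_0+r\vec e_0),\qquad|r|\le1,\quad t\ge0.\tag{4.2}$$
Its area element is $dA=\mathcal A\,dr\,dt$, with $\mathcal A=|X_r\times X_t|$. For $T\ge2$ let
$$u_T=\sqrt{3/T}\;\psi(r)\chi(t)\,\mathcal A^{-1/2},\qquad\psi=\cos\frac{\pi r}{2},\qquad\chi=\min(t,1)\Big(1-\frac tT\Big).\tag{4.3}$$
This function is Lipschitz on $[-1,1]\times[0,T]$, vanishes on the boundary, and has $\int u_T^2dA\le1$.

If a bounded function of $t$ has a time average, then its averages with weight $3\chi^2/T$ converge to the same value, as one sees by integrating by parts in $t$. Dominated convergence in $r$ then gives
$$Z(\vec J)=\lim_{T\to\infty}Z_{u_T}(\vec J).\tag{4.4}$$

The area of the surface grows exponentially with $T$, and the surface comes arbitrarily close to the origin. Nevertheless,
$$\sup_{r,t}\big(|B|+|\nabla B|\big)<\infty,\qquad\sup_TN(u_T)<\infty.\tag{4.5}$$
The first bound is proved in Appendix A and the second in Appendix B. Applying (3.7) to $u_T$ and letting $T\to\infty$, we find
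$$|Z(\vec J)|\le C|\vec J|^{-1/2}$$
for $|\vec J|\ge1$. Since $|Z|\le1$, this proves part (i) of the theorem.

For part (ii), push the measure $(u_T^2+|\nabla u_T^2|)\,dA$ forward to the unit sphere by the normal $\nu$. The result has mass at most $2N(u_T)$, so along a subsequence it converges weakly to a finite measure $\omega$. Passing to the limit in (2.7) gives, for every $\hat n$ and every $j\ge1$,
$$|Z(j\hat n)|\le C\int_{S^2}K_j\big(|\nu\times\hat n|\big)\,d\omega(\nu).\tag{4.6}$$
We may symmetrize $\omega$ under $\nu\to-\nu$, since this does not change the integral.

Fix $\frac12<a\le1$, and suppose that $\hat n$ satisfies
$$\omega\{\nu:|\nu\times\hat n|\le\delta\}\le L\delta^{2a}\qquad\text{for all }0<\delta\le1.\tag{4.7}$$
Decompose the sphere dyadically in $\theta=|\nu\times\hat n|$. The first term of $K_j$ contributes at most $CL\sum_{k\ge0}2^{-4k}(2^kj^{-1/2})^{2a}\le CLj^{-a}$. The second contributes at most $j^{-1}\int\theta^{-1}d\omega\le C_aLj^{-1}$, because $2a>1$. Hence $|Z(j\hat n)|\le C_aLj^{-a}$.

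If (4.7) fails, then $\hat n$ is the center of a ball of radius $\sqrt2\,\delta$ whose $\omega$ measure exceeds $L\delta^{2a}/2$. By the Vitali covering lemma, the set of such $\hat n$ is covered by the fivefold enlargements of a disjoint family of these balls. Its $2a$-dimensional Hausdorff content is thus at most $C\omega(S^2)/L$. The directions for which (4.7) fails for every $L$ have zero content, and hence zero Hausdorff measure. This proves part (ii).

## 5 Conclusions

The characteristic function of the Lorenz attractor is bounded by $C|\vec J|^{-1/2}$ in every direction, and by $C(\hat n)|\vec J|^{-1}$ in almost every direction. The cancellation comes from the bending of the sheets, which has no counterpart for a Cantor set on a line. Multiplying $\mu$ by a smooth compactly supported function convolves $Z$ with a Schwartz function, so every derivative of $Z$ also obeys (1.4). This provides a boundary condition at infinity for the physical solution of Hopf's differential equation.

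We have not determined the best uniform exponent. It cannot exceed half the Hausdorff dimension of the attractor [3], which is numerically about $2.06$ [23]. The example in Section 3 shows that going beyond $1/2$ requires information which distinguishes the sheets of the attractor from other invariant surfaces. A natural question is whether their Gaussian curvature ever vanishes.

Part (ii) also does not identify the exceptional directions. For a prescribed direction, such as the direction $\hat z$ plotted in [2], our results give convergence of (1.3) only for $\alpha>2$. We have not shown that (1.3) diverges for any $\alpha$.

## Appendix A

Here we prove the first bound in (4.5), along with two growth estimates needed in Appendix B.

**Tangent planes.** Let $\hat\Lambda$ be the set of pairs $(\vec x,E^{cu}(\vec x))$ with $\vec x\in\Lambda$. Extend the splitting continuously to a neighborhood of $\Lambda$. The slope of a plane transverse to $E^s$ is the norm of the linear map $E^{cu}\to E^s$ whose graph it is.

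By (L2) there is a time $t_0$ such that, over $\Lambda$, the map $D\phi_{t_0}$ reduces slopes by at least a factor of $4$. After shrinking $U$, the compact set of pairs (point of $U$, plane of slope at most $1$) is mapped into itself. The intersection of its forward images lies over $\Lambda$ and consists of planes of slope at most $4^{-k}$ for every $k$. It is therefore $\hat\Lambda$.

We take $\vec e_0$ short enough, and $\vec x_0$ close enough to $\vec x_*$, that the tangent planes of (4.2) at $t=0$ belong to this compact set. The points of the surface, together with their tangent planes, then approach $\hat\Lambda$ as $t\to\infty$, uniformly in $r$.

**Growth rates.** We use the semi-uniform ergodic theorem [24, 25]. It states that for a continuous subadditive cocycle $F_t$ over a flow on a compact metric space,
$$\lim_{t\to\infty}\frac1t\max F_t=\sup_m\lim_{t\to\infty}\frac1t\int F_t\,dm,$$
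where the supremum is over ergodic invariant probability measures. Take $F_t=\log\|(D\phi_t|_{E^{cu}})^{-1}\|$ on $\Lambda$. For each $m$, the limit on the right is minus the smaller Lyapunov exponent in $E^{cu}$.

At the origin, domination forces $E^{cu}$ to be spanned by the eigenvectors for $\lambda_u$ and $-\beta$. For the point mass at the origin the limit is therefore $\beta$. For any other ergodic measure, $v$ has exponent zero by recurrence, and the second exponent in $E^{cu}$ is positive by area expansion. The limit is then zero.

Since $b>\beta$, there is a time $t_1$ such that
$$\|(D\phi_{t_1}|_P)^{-1}\|<e^{bt_1},\qquad|\det D\phi_{t_1}|_P|>2$$
for all $(\vec x,P)\in\hat\Lambda$, and hence for all pairs in a neighborhood of $\hat\Lambda$. The surface enters this neighborhood after a bounded time and stays there. Iterating, we find for $0\le t'\le t$ that
$$\mathcal A(r,t')\le Ce^{-c(t-t')}\mathcal A(r,t),\qquad|\xi(r,t')|\le Ce^{b(t-t')}|\xi(r,t)|,\tag{A.1}$$
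where $\xi$ is any combination of $X_r$ and $X_t$ with constant coefficients. In particular, $\mathcal A$ is bounded below.

**Curvature.** Let indices refer to the coordinates $(r,t)$, and let a dot denote $\partial_t$. From $\dot X=v(X)$ we have
$$\dot X_i=Dv\,X_i,\qquad\dot X_{ik}=Dv\,X_{ik}+D^2v(X_i,X_k),\qquad\dot\nu=-Dv^T\nu+\eta\nu.$$
Since $B_{ik}=\nu\cdot X_{ik}$, and the divergence of $v$ in $\mathbb R^3$ is $-(\sigma+\beta+1)$, these give
$$\dot B_{ik}=\eta B_{ik}+Q_{ik},\qquad\partial_t\log\mathcal A=-(\sigma+\beta+1)-\eta.\tag{A.2}$$
The second equation and (A.1) imply
$$\exp\int_{t'}^t\eta\,dt''\le Ce^{-(\sigma+\beta+1)(t-t')}.$$

Suppose that the components of a smooth covariant tensor $S$ of rank $l\le3$ obey $\dot S=\eta S+F$, with $|F|$ bounded. Evaluate $S$ on unit vectors at $(r,t)$, and extend these vectors to earlier times with constant coefficients. Variation of constants and (A.1) give
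$$|S(r,t)|\le Ce^{-\gamma t}|S(r,0)|+C\int_0^te^{-\gamma(t-t')}|F(r,t')|\,dt',\qquad\gamma=\sigma+\beta+1-lb.\tag{A.3}$$
By (4.1), $\gamma>0$, so $S$ is bounded. Applied to (A.2), this shows that $B$ is bounded.

Next let $h_{ik}=X_i\cdot X_k$ be the metric and $\Gamma$ its connection. Then $\dot h_{ik}=X_i\cdot(Dv+Dv^T)X_k$, and
$$\dot\Gamma^m_{li}=\tfrac12h^{mp}\big(\nabla_l\dot h_{ip}+\nabla_i\dot h_{lp}-\nabla_p\dot h_{li}\big).$$
Differentiating (A.2),
$$\partial_t(\nabla_lB_{ik})=\eta\nabla_lB_{ik}+(\nabla_l\eta)B_{ik}+\nabla_lQ_{ik}-\dot\Gamma^m_{li}B_{mk}-\dot\Gamma^m_{lk}B_{im}.$$
The tensors $\eta$, $Q$ and $\dot h$ are smooth functions of $(X,\nu)$, so their covariant derivatives are $O(1+|B|)$. All terms on the right after the first are therefore bounded. By (A.3) with rank three, $\nabla B$ is bounded.

## Appendix B

Here we prove that $N=N(u_T)$ is bounded independently of $T$. Note that $N$ is finite for each $T$. We first bound $N$ by a negative moment of the speed $|v|$, and then bound that moment by $N^{1/2}$.

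**Gradients.** The field $v$ does not vanish on the surface. Write $X_r=h_1v+h_2e$, where $e$ is a unit tangent vector orthogonal to $v$ and $h_2=\mathcal A/|v|$. Differentiating $h_1=X_r\cdot v/|v|^2$ gives
$$\dot h_1=h_2\,\frac{e\cdot(Dv+Dv^T)v}{|v|^2},\qquad|\dot h_1|\le C\frac{\mathcal A}{|v|^2}.$$
For a smooth function $F(r,t)$, let $\Psi=F_r-h_1F_t=h_2\,\partial_eF$. Then
$$\dot\Psi=h_2\,\partial_e(F_t)-\dot h_1F_t.$$
If $F_t$ and $\nabla F_t$ are bounded, then $|\dot\Psi|\le C\mathcal A|v|^{-2}$, because $|v|$ is bounded. Integrate in $t$, divide by $h_2$, and use (A.1). Since $|\nabla F|\le|F_t|/|v|+|\Psi|/h_2$, we obtain
$$|\nabla F|\le CW,\qquad W=|v(r,t)|^{-2}+\int_0^te^{-c(t-t')}|v(r,t')|^{-2}dt'.\tag{B.1}$$
This applies to $F=t$, and by (A.2) to $F=\log\mathcal A$. Also $|\nabla r|=1/h_2\le C$.

On $[0,T]$ define the decreasing function $\tilde\chi=1-(t-1)/T$, which bounds both $\chi$ and $|\chi'|$. Let
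$$d\tilde\mu=\frac3T\,\psi^2\tilde\chi^2\,dr\,dt,$$
a measure whose mass is bounded independently of $T$. Differentiating (4.3) and using (B.1) gives $N\le C+C\int W^2d\tilde\mu$. Apply the Cauchy–Schwarz inequality to the integral in $W$, and exchange the two time integrations using $\tilde\chi(t)\le\tilde\chi(t')$. The result is
$$N\le C+C\int|v|^{-4}d\tilde\mu.\tag{B.2}$$

**Mass near the stable manifold of the origin.** Let $\varphi$ be a smooth function near the origin, with nonzero differential, whose zero set is the two dimensional local stable manifold. Its derivative along the flow vanishes on that set, so $\dot\varphi=\ell\varphi$ for a smooth function $\ell$. Linearizing at the origin shows that $\ell(0)=\lambda_u$.

Fix $\ell_0$ with $4b<\ell_0<\lambda_u$. Choose a ball $O$ about the origin so small that the concentric ball $O'$ of twice the radius has three properties:

1. $\ell\ge\ell_0$ on $O'$.
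2. $X(r,t)\notin O'$ for $t\le1$.
3. The surface gradient satisfies $|\nabla\varphi|\ge c$ wherever $X\in O'$.

The third can be arranged because the tangent planes tend to $E^{cu}(0)$ as $X\to0$. That plane contains the unstable eigenvector, on which $D\varphi(0)$ does not vanish.

Let $\zeta$ be a smooth nonnegative cutoff supported in $O'$ and equal to $1$ on $O$. The tangent field $Y=\zeta(X)\nabla\varphi/|\nabla\varphi|^2$ and its divergence are bounded, since $B$ is bounded. Let $\varphi_\delta=\max(-\delta,\min(\varphi,\delta))$. Then
$$\int_{X\in O,\ |\varphi|\le\delta}u_T^2\,dA\le\int u_T^2\,Y\cdot\nabla\varphi_\delta\,dA=-\int\varphi_\delta\operatorname{div}(u_T^2Y)\,dA\le C\delta N^{1/2}.\tag{B.3}$$
In the last step we used $\int u_T^2dA\le1$.

**The moment of the speed.** By (L1), the origin is the only zero of $v$ in the closure of the surface. Hence $|v|$ is bounded below at those points of the surface which lie outside $O$. By (A.1) with $\xi=X_t=v$, there is then a constant $c_1>0$ with the following property. If $k\ge1$ is an integer and
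$$|v(r,t)|<c_1e^{-bk},\tag{B.4}$$
then $X(r,t')\in O$ for all $t'\in[\max(0,t-k),t]$.

For such a point, property 2 forces $t-k>1$, and so $\tilde\chi(t)\le\chi(t-k)$. Property 1 gives $|\varphi(X(r,t-k))|\le Ce^{-\ell_0k}$. Changing variables from $t$ to $t-k$ and applying (B.3), we see that the set (B.4) has $\tilde\mu$ measure at most $Ce^{-\ell_0k}N^{1/2}$. Therefore
$$\int|v|^{-4}d\tilde\mu\le C+CN^{1/2}\sum_{k\ge1}e^{(4b-\ell_0)k}\le C+CN^{1/2}.\tag{B.5}$$
Together with (B.2), this gives $N\le C+CN^{1/2}$, with $C$ independent of $T$. Since $N$ is finite, it is bounded independently of $T$.
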